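# The exact strength of determinantal bounds on border rank in the case of projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best lower bound on the border rank of a ternary form of degree $d$ that can be obtained from any matrix of linear forms, provided that this bound is less than $3(d+3)^2/32$. It is the least weighted degree of an apolar scheme made of a plane curve and a finite scheme, and it is attained by explicit matrices of size polynomial in $d$. The minors of these matrices define the $r$-th secant variety of the Veronese surface up to an error of $O(r^2/d^2)$ in $r$. Using border apolarity, we show that an error of this order does occur.

## 1. Introduction

Let $S^*=\mathbb C[x_0,x_1,x_2]$, and let $S=\mathbb C[y_0,y_1,y_2]$ act on $S^*$ by differentiation, denoted by $\lrcorner$. The secant variety $\sigma_r\subseteq\mathbb P(S^*_d)$ is the closure of the set of sums of $r$ powers of linear forms. The border rank $\operatorname{br}(F)$ of a non-zero $F\in S^*_d$ is the least $r$ with $[F]\in\sigma_r$.

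By border apolarity [BB21], $\operatorname{br}(F)\le r$ if and only if the annihilator $\operatorname{Ann}(F)\subseteq S$ contains a limit of ideals of $r$ general points. Mańdziuk [Man20, Man26] found conditions for an ideal to be such a limit and applied them to border rank. These conditions are tested on candidate ideals, which first have to be found. One would like to have equations in the coefficients of $F$ instead.

For binary forms, Sylvester's catalecticant matrices provide such equations. For ternary forms, catalecticant minors define $\sigma_r$ when $d\ge 2r$ [BB14], but in general their zero locus has other components [Die96, IK99]. Landsberg and Ottaviani [LO13] constructed further matrices from vector bundles. In a large range they proved that $\sigma_r$ is a component of the resulting determinantal locus. All bounds of this kind are limited by the cactus rank [Gał17, EGOW18, Buc26]. This leaves open how strong they actually are for a given form. We answer this question for ternary forms whose border rank is up to about $9/16$ of the generic value.

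A *flattening* is a non-zero linear map $M$ from $S^*_d$ to a space of matrices of any size. Let $k(M)$ be the maximal rank of $M(L^d)$ for $L\in S_1^*$. The minors of $M$ of size $rk(M)+1$ vanish on $\sigma_r$. Hence the number

$$\operatorname{fr}(F)=\sup_M\frac{\operatorname{rk}M(F)}{k(M)}$$

is at most $\operatorname{br}(F)$. Throughout the paper $d\geq1$, and we put

$$D=d+3,\qquad c(m)=\frac{m(D-m)}2 .$$

The function $c$ is increasing on $[0,D/2]$, and $c(D/4)=3D^2/32$.

An *apolar pair* for $F$ consists of a non-zero form $f\in S_m$ with $0\le m\le D/2$ and a finite, possibly empty, subscheme $W\subseteq\mathbb P^2$ such that $f\cdot I_W\subseteq\operatorname{Ann}(F)$. Define

$$\rho(F)=\min\{c(\deg f)+\deg W \mid (f,W)\text{ is an apolar pair for }F\}\in\tfrac12\mathbb Z_{>0}.$$

**Theorem 1.1.** *Every non-zero $F\in S^*_d$ satisfies*

$$\min\{\rho(F),\,3D^2/32\}\le\operatorname{fr}(F)\le\rho(F)\le D^2/8 .$$

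*If $\operatorname{fr}(F)<3D^2/32$, for instance if $\operatorname{br}(F)<3D^2/32$, then $\operatorname{fr}(F)=\rho(F)$ and the supremum is attained.*

The upper bounds are proved in Section 2 and the lower bound in Section 3.

Let $Y_r\subseteq\mathbb P(S_d^*)$ be the common zero set of the minors of size $rk(M)+1$ of all flattenings $M$. In Section 4 we compare $Y_r$ with the secant varieties.

**Theorem 1.2.** *Let $r$ be a positive integer with $r+\frac12\le 3D^2/32$. Then:*

1. *$Y_r=\{[F]\mid\rho(F)\le r\}$, and this set is defined by minors of one explicit family of flattenings of size $O(d^6)$;*
2. *$\sigma_r\subseteq Y_r\subseteq\sigma_{r'}$, where $r'=r+\lfloor 16r^2/(9D^2)\rfloor$;*
3. *for forms with rational coefficients, membership in $Y_r$ can be decided in deterministic polynomial time.*

Thus flattenings compute the border rank of every ternary form of border rank $o(d^2)$ up to a factor $1+o(1)$. The next result shows that an error of order $r^2/d^2$ cannot be avoided.

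**Theorem 1.3.** *Let $C$ be a smooth plane curve of degree $m\ge3$, and let $d\ge m(m+3)/2+1$. A general form $F$ in the span of the $d$-th powers of points of $C$ satisfies*

$$\operatorname{fr}(F)\le c(m),\qquad \operatorname{br}(F)=\Big\lceil c(m)+\frac{m(m-3)}4\Big\rceil .$$

We regard $F$ as an extension of $\mathcal O$ by $\mathcal O(-D)[1]$ in the derived category of $\mathbb P^2$. This point of view, and its relation to Reider's theorem, are due to Arcara and Bertram [AB11]. Martinez [Mar17] used it to construct flips of secant varieties of Veronese surfaces. The idea of following a wall until Bridgeland stability becomes quiver stability is taken from [ABCH13].

Our results concern only the plane and only linear flattenings. They do not give exact equations for $\sigma_r$ throughout the range above, and they do not characterize limits of ideals of points. They do not apply to the nonlinear flattenings of [DM26].

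## 2. An upper bound for all flattenings

We identify $F\in S_d^*$ with the functional $h\mapsto h\lrcorner F$ on $S_d$. A homogeneous ideal is contained in $\operatorname{Ann}(F)$ if and only if $F$ vanishes on its part of degree $d$. For a subscheme $Z\subseteq\mathbb P^2$ we write $\langle Z\rangle=(I_Z)_d^\perp\subseteq S^*_d$.

### 2.1. Vector bundles on curves

**Lemma 2.1.** *Let $C$ be a smooth projective curve of genus $g$. Let $\mathcal L$ be a line bundle of positive degree $\ell\ge4g-2$, and let $\mathcal E$ be a vector bundle. For every functional $\lambda$ on $H^0(\mathcal L)$, the pairing*

$$H^0(\mathcal E)\times H^0(\mathcal E^\vee\otimes\mathcal L)\to H^0(\mathcal L)\xrightarrow{\lambda}\mathbb C$$

*has rank at most $(\ell/2+1-g)\operatorname{rk}\mathcal E$.*

*Proof.* We first show that a semistable bundle $\mathcal B$ of slope $\mu\le\ell/2$ satisfies

$$h^0(\mathcal B)\le(\ell/2+1-g)\operatorname{rk}\mathcal B. \tag{1}$$

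If $\mu>2g-2$, then $H^1(\mathcal B)=0$ and (1) follows from Riemann–Roch. Otherwise we twist $\mathcal B$ by an effective divisor so that its slope lies in $(2g-2,2g-1]$. This gives $h^0(\mathcal B)\le g\operatorname{rk}\mathcal B$, which implies (1) because $\ell\ge 4g-2$.

Let $\mathcal E'\subseteq\mathcal E$ be the part of the Harder–Narasimhan filtration with slopes greater than $\ell/2$. The subspaces $H^0(\mathcal E')$ and $H^0((\mathcal E/\mathcal E')^\vee\otimes\mathcal L)$ are orthogonal. The rank of the pairing is at most the sum of their codimensions, so it is at most

$$h^0(\mathcal E/\mathcal E')+h^0(\mathcal E'^\vee\otimes\mathcal L).$$

All Harder–Narasimhan factors of these two bundles have slope at most $\ell/2$, and we apply (1) to each of them. ∎

### 2.2. Bounds from an apolar pair

**Proposition 2.2.** *Let $(f,W)$ be an apolar pair for $F$, with $m=\deg f$ and $w=\deg W$. Then*

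$$\operatorname{fr}(F)\le c(m)+w,\qquad \operatorname{br}(F)\le\Big\lceil c(m)+\frac{m(m-3)}4\Big\rceil+w\le c(m)+w+\frac{m^2}4 .$$

*Proof.* Assume first that $W=\emptyset$ and that $f$ defines a smooth curve $C$. Its genus satisfies $g-1=m(m-3)/2$. Since $d\ge2m-3$, we have $md\ge4g-2$.

The entries of a flattening $M$ are elements of $S_d$, so $M$ defines a map $\mathcal O_C^{\,a}\to\mathcal O_C(d)^b$. Its image $\mathcal E$ is a vector bundle of rank at most $k(M)$. The form $F\in\langle C\rangle$ is a functional on $H^0(\mathcal O_C(d))$, and $M(F)$ factors through the pairing of Lemma 2.1. Hence

$$\operatorname{rk}M(F)\le(md/2+1-g)\,k(M)=c(m)\,k(M).$$

Secant varieties of an irreducible curve have the expected dimension [Lan84]. Therefore $\operatorname{br}(F)\le\lceil\frac12\dim\langle C\rangle\rceil$, where

$$\dim\langle C\rangle=md+1-g=2c(m)+\frac{m(m-3)}2. \tag{2}$$

In general, the Hilbert scheme of points of $\mathbb P^2$ is irreducible [Fog68]. So $(f,W)$ is a limit of pairs $(f_u,W_u)$ in which $f_u$ defines a smooth curve $C_u$ (empty if $m=0$), and $W_u$ consists of $w$ distinct points outside $C_u$. The limit of the spaces $f_u\cdot(I_{W_u})_{d-m}$ is contained in $f\cdot(I_W)_{d-m}$. Passing to orthogonal complements, we see that $F$ is a limit of forms $F_u\in\langle C_u\rangle+\langle W_u\rangle$.

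By the first case and subadditivity, $\operatorname{rk}M(F_u)\le(c(m)+w)k(M)$, and $\operatorname{br}(F_u)$ satisfies the stated bound. Both conditions are closed, so they hold for $F$.

The last inequality of the proposition is trivial for $m=0$. For $m\ge1$ it holds because, by (2), rounding up adds at most $1/2$. ∎

## 3. Construction of optimal flattenings

In this section we fix a non-zero $F\in S_d^*$ and a rational number $t$ with

$$0<t\le\min\{\rho(F),\,3D^2/32\}. \tag{3}$$

We will construct a flattening $M$ with $\operatorname{rk}M(F)\ge t\,k(M)$.

### 3.1. Results on stability conditions

We work in the bounded derived category of $\mathbb P^2$. For $\beta\in\mathbb R$ let $\operatorname{Coh}^\beta$ be the abelian category of complexes $G$ with cohomology in degrees $-1$ and $0$ such that:

- $\mathcal H^{-1}(G)$ is torsion-free, with all Harder–Narasimhan slopes at most $\beta$;
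- the torsion-free part of $\mathcal H^0(G)$ has all Harder–Narasimhan slopes greater than $\beta$.

Write $\operatorname{ch}^\beta=e^{-\beta H}\operatorname{ch}$, where $H$ is the class of a line. For $\alpha>0$ put

$$\nu_{\alpha,\beta}(G)=\frac{\operatorname{ch}_2^\beta(G)-\frac{\alpha^2}2\operatorname{rk}G}{\operatorname{ch}_1^\beta(G)} .$$

The denominator is non-negative on $\operatorname{Coh}^\beta$. If it vanishes and $G\neq0$, then $\operatorname{rk}G\le0$, the numerator is positive, and the slope is $+\infty$.

We use the following standard facts; see [ABCH13, §§5–6], [Mac14] and [MS17, §§5–6].

- **(T1)** These data define a Bridgeland stability condition. In particular, Harder–Narasimhan filtrations exist. Semistable objects of $\operatorname{Coh}^\beta$ have phases in $(0,1]$, ordered in the same way as their slopes. For every $\phi$, the complexes whose Harder–Narasimhan phases lie in $[\phi,\phi+1)$ form the heart of a bounded t-structure.
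- **(T2)** Every semistable object satisfies $(\operatorname{ch}_1^\beta)^2\ge2\operatorname{rk}\cdot\operatorname{ch}_2^\beta$.
- **(T3)** The sheaf $\mathcal O(a)$ is stable for $a>\beta$, and $\mathcal O(a)[1]$ is stable for $a<\beta$.
- **(T4)** Suppose that an object of rank $0$ with $\operatorname{ch}_1>0$ is semistable at one point of a semicircle in the half-plane $\alpha>0$ with center $\beta=\operatorname{ch}_2/\operatorname{ch}_1$, $\alpha=0$. Then it is semistable at every point of that semicircle.

### 3.2. The complex associated with a form

By Serre duality, $S_d^*=\operatorname{Hom}(\mathcal O,\mathcal O(-D)[2])$. Define $E_F$ by the triangle

$$\mathcal O(-D)[1]\to E_F\to\mathcal O\xrightarrow{F}\mathcal O(-D)[2].$$

Line bundles on $\mathbb P^2$ have no first cohomology, so

$$H^0(E_F(a))=\operatorname{Ann}(F)_a\quad\text{for all }a, \tag{4}$$

compatibly with multiplication by $S$. In particular, if the inclusion of an ideal sheaf $\mathcal I\subseteq\mathcal O$ lifts to $E_F$, then $\bigoplus_aH^0(\mathcal I(a))\subseteq\operatorname{Ann}(F)$.

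Put $R=\sqrt{D^2/4-2t}$. By (3) we have $D/4\le R<D/2$. Define the additive function

$$\theta(G)=\operatorname{ch}_2^{-D/2}(G)-\frac{R^2}2\operatorname{rk}G .$$

A direct calculation gives

$$\theta(\mathcal O(-a))=t-c(a),\qquad\theta(\mathcal O_p)=1,\qquad\theta(E_F)=0, \tag{5}$$

where $p$ is a point. Moreover, $\operatorname{ch}(E_F)=(0,D,-D^2/2)$.

**Proposition 3.1.** *The object $E_F$ is semistable at $(\alpha,\beta)=(R,-D/2)$.*

*Proof.* At this point $\nu=\theta/\operatorname{ch}_1^\beta$. The object $E_F$ has slope $0$. It is an extension in $\operatorname{Coh}^\beta$ of $\mathcal O$, which is stable of positive slope, by $\mathcal O(-D)[1]$, which is stable of negative slope.

Suppose that $E_F$ is not semistable. Let $G\subseteq E_F$ be the part of its Harder–Narasimhan filtration with positive slopes, and let $Q=E_F/G$. Then $\theta(G)>0>\theta(Q)$.

*Step 1: $G$ is a sheaf of positive rank.* The sequence $0\to\mathcal H^{-1}(G)\to\mathcal O(-D)\to\mathcal H^{-1}(Q)$ is exact and its last term is torsion-free. So $\mathcal H^{-1}(G)$ is either $0$ or $\mathcal O(-D)$. In the second case $G$ contains $\mathcal O(-D)[1]$. Then $Q$ is a quotient of $\mathcal O$ of negative slope, which is impossible. Thus $G$ is a sheaf.

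The map $G\to\mathcal O$ is non-zero, because $\mathcal O(-D)[1]$ has no subobject of positive slope. Hence $n=\operatorname{rk}G\ge1$.

*Step 2: $n=1$.* By (T2), a semistable object of positive slope satisfies $\operatorname{ch}_1^\beta\ge R\cdot\operatorname{rk}$, with strict inequality if its rank is positive. Likewise, a semistable object of non-positive slope satisfies $\operatorname{ch}_1^\beta\ge-R\cdot\operatorname{rk}$. We have $\operatorname{rk}Q=-n$. Summing over the Harder–Narasimhan factors, we get

$$D=\operatorname{ch}_1^\beta(G)+\operatorname{ch}_1^\beta(Q)>2Rn\ge Dn/2 .$$

*Step 3: construction of an apolar pair.* Let $T$ be the torsion subsheaf of $G$. Then $G/T$ embeds in $\mathcal O$ as $f\cdot\mathcal I_W(-m)$, for a form $f$ of degree $m$ and a finite scheme $W$. Since $G\in\operatorname{Coh}^\beta$, we have $m<D/2$.

The sheaf $T$ is a subobject of $G$ in $\operatorname{Coh}^\beta$ and maps to zero in $\mathcal O$. So it is a subobject of $\mathcal O(-D)[1]$. The quotient has the form $N[1]$, and there is an exact sequence of sheaves

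$$0\to\mathcal O(-D)\to N\to T\to0 .$$

Here $N$ is torsion-free of rank one and slope at most $-D/2$. Thus $N=\mathcal I_{W'}(s-D)$ with $W'$ finite and $0\le s\le D/2$. The first map is given by a non-zero form $g$ of degree $s$, and $g$ annihilates $T$.

It follows that multiplication by $g$, as a map $G(-s)\to G$, factors through $(G/T)(-s)$. Hence the inclusion $fg\cdot\mathcal I_W(-m-s)\subseteq\mathcal O$ lifts to $E_F$. By (4), we get $fg\cdot I_W\subseteq\operatorname{Ann}(F)$.

By (5), $\theta(T)\le-c(s)$ and $\theta(G/T)=t-c(m)-\deg W$. As $\theta(G)>0$, we obtain

$$c(m)+c(s)+\deg W<t\le c(D/4).$$

Therefore $m,s<D/4$, and $(fg,W)$ is an apolar pair. Since $c(m+s)=c(m)+c(s)-ms$, this gives $\rho(F)<t$, contrary to (3). ∎

### 3.3. An inequality for apolar ideals

Let $e$ be the integer with $e<D/2-R\le e+1$. Then $0\le e<D/4$. Since $t=c(D/2-R)$, we have $c(e)<t\le c(e+1)$. Put $j=d-e\ge 0$ and

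$$\theta_0=t-c(e)>0,\qquad\theta_2=t-c(e+1)\le0,\qquad\theta_1=1-\theta_0-\theta_2 . \tag{6}$$

These numbers depend only on $d$ and $t$.

By Beilinson's theorem [Bei78], the functor $G\mapsto\bigoplus_{i=0}^2R\Gamma(G(j+i))$ is an equivalence onto the derived category of graded $S$-modules concentrated in degrees $j,j+1,j+2$. Let $\mathcal A$ be the heart corresponding to these modules. Its simple objects, in the order of degrees, are

$$A_0=\mathcal O(-j-3)[2],\qquad A_1=\Omega^1(-j-1)[1],\qquad A_2=\mathcal O(-j-2).$$

By (5), $\theta(A_0)=\theta_0$ and $\theta(A_2)=\theta_2$. The sheaf $\mathcal O_p$ has dimension vector $(1,1,1)$, so $\theta(A_1)=\theta_1$. Evaluating $\theta$ on $\mathcal O$ gives

$$\sum_{i=0}^2\theta_i\dim S_{j+i}=t. \tag{7}$$

**Proposition 3.2.** *Every homogeneous ideal $J\subseteq\operatorname{Ann}(F)$ satisfies*

$$\sum_{i=0}^2\theta_i\dim J_{j+i}\le0,$$

*with equality for $J=\operatorname{Ann}(F)$.*

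*Proof.* For fixed $e$, the weights (6) are continuous in $t$. So it is enough to treat the case $t<c(e+1)$.

By Proposition 3.1 and (T4), $E_F$ is semistable along the semicircle $(\beta+D/2)^2+\alpha^2=R^2$. On this semicircle

$$\nu_{\alpha,\beta}(G)-\nu_{\alpha,\beta}(E_F)=\frac{\theta(G)}{\operatorname{ch}_1^\beta(G)}. \tag{8}$$

Its left endpoint $-D/2-R$ lies strictly between $-j-3$ and $-j-2$. Choose a point of the semicircle so close to this endpoint that $z=-j-2-\beta$ satisfies $0<z<1$ and $\alpha^2<z(1-z)$.

The slope of $\mathcal O(a)$, or of its shift in $\operatorname{Coh}^\beta$, is $\psi(a-\beta)$, where $\psi(x)=x/2-\alpha^2/(2x)$. The function $\psi$ is increasing on each of the half-lines $x<0$ and $x>0$. By the choice of our point, $\psi(z-1)<\psi(z)$.

Let $\phi_0,\phi_2,\phi_F$ be the phases of $A_0,A_2,E_F$. The last inequality, together with (8) and $\theta_2<0$, gives

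$$0<\phi_2<\phi_F<1<\phi_0<\phi_2+1 .$$

The Euler and Koszul sequences give triangles

$$\mathcal O(-j-1)\to A_1\to\mathcal O(-j-2)^3[1],\qquad \mathcal O(-j-3)^3[1]\to A_1\to\mathcal O(-j-4)[2].$$

By the first triangle, all Harder–Narasimhan phases of $A_1$ are at least $\phi_2$. By the second, they are at most $\phi_0$. Hence $\mathcal A$ is contained in the heart defined by the interval $[\phi_2,\phi_2+1)$. Nested hearts of bounded t-structures coincide. In particular, $E_F\in\mathcal A$.

By (4), the object $E_F$ corresponds to the part of $\operatorname{Ann}(F)$ in degrees $j,j+1,j+2$. The equality in the statement is therefore the equality $\theta(E_F)=0$.

An ideal $J\subseteq\operatorname{Ann}(F)$ defines a subobject $G\subseteq E_F$ in $\mathcal A$. As $E_F$ is semistable, the Harder–Narasimhan phases of $G$ lie in $[\phi_2,\phi_F]$. By (8), each factor has $\theta\le0$. Hence $\sum_i\theta_i\dim J_{j+i}=\theta(G)\le0$. ∎

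### 3.4. Proof of Theorem 1.1

We now define the matrices. Let $k$ be a positive integer such that all the numbers $a_i=k\theta_i$ are integers. Put

$$P=\bigoplus_{a_i>0}S_{j+i}^{\,a_i},\qquad P'=\bigoplus_{a_i<0}S_{j+i}^{\,-a_i}.$$

By (6), every degree in $P'$ is larger than every degree in $P$. Let $\mathcal B_k$ be the space of maps $P\to P'$ given by matrices of forms of the appropriate degrees. These matrices have $k$ more columns than rows.

Call $\varphi\in\mathcal B_k$ *admissible* if its value at a general point of $\mathbb P^2$ is surjective. A general $\varphi$ is admissible. For admissible $\varphi$ and $F'\in S_d^*$, define

$$M_\varphi(F')\colon\ker\varphi\to\bigoplus_{a_i>0}(S^*_{d-j-i})^{a_i},\qquad (h_1,h_2,\dots)\mapsto(h_1\lrcorner F',h_2\lrcorner F',\dots). \tag{9}$$

This is a direct sum of catalecticants, restricted to the syzygies of $\varphi$.

The map $M_\varphi(L^d)$ factors through evaluation at the point $[L]$. For general $L$, this evaluation takes values in the $k$-dimensional kernel of $\varphi(L)$. Hence $k(M_\varphi)\le k$.

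We use the following form of Hall's theorem for matrix spaces. It combines the description of the null cone in [Kin94, BD06] with the bound of Derksen and Makam [DM17].

> **(H)** Let $\mathcal B\subseteq\operatorname{Hom}(U,U')$ be a linear subspace, where $\dim U=\dim U'$. Suppose that $\dim\mathcal B(U_0)\ge\dim U_0$ for every subspace $U_0\subseteq U$. Then $\mathcal B\otimes\operatorname{Mat}_{q\times q}$ contains an isomorphism for every positive integer $q\ge\dim U$.

**Proposition 3.3.** *Under assumption (3), there are $k$ and an admissible $\varphi\in\mathcal B_k$ with $\operatorname{rk}M_\varphi(F)\ge kt$. If $2t$ is an integer, one may take $k=2D^3$.*

*Proof.* Start with any $k_0$ for which the numbers $a_i=k_0\theta_i$ are integers. Let $U\subseteq P$ and $U'\subseteq P'$ consist of the vectors with all entries in $\operatorname{Ann}(F)$. The maps in $\mathcal B_{k_0}$ send $U$ to $U'$. By Proposition 3.2, $\dim U=\dim U'$.

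Given a subspace $U_0\subseteq U$, let $J$ be the ideal generated by the entries of its elements. The space $\mathcal B_{k_0}$ contains all matrices with a single non-zero entry. So $\mathcal B_{k_0}(U_0)$ consists of all vectors of $P'$ with entries in $J$. By Proposition 3.2,

$$\dim U_0\le\sum_{a_i>0}a_i\dim J_{j+i}\le\sum_{a_i<0}(-a_i)\dim J_{j+i}=\dim\mathcal B_{k_0}(U_0).$$

Let $q\ge\dim U$ be a positive integer and let $k=qk_0$. By (H), a general element $\varphi$ of $\mathcal B_k=\mathcal B_{k_0}\otimes\operatorname{Mat}_{q\times q}$ is injective on the vectors with entries in $\operatorname{Ann}(F)$. This means that $M_\varphi(F)$ is injective. By (7),

$$\operatorname{rk}M_\varphi(F)=\dim\ker\varphi\ge k\sum_i\theta_i\dim S_{j+i}=kt .$$

If $2t$ is an integer, we take $k_0=2$. Since $\theta_0-\theta_2\le(D-1)/2$, the sum of the positive $\theta_i$ is at most $(D+1)/2$. Thus $\dim U\le(D+1)\dim S_{d+1}<D^3$, and we may take $q=D^3$. ∎

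*Proof of Theorem 1.1.* Proposition 2.2 gives $\operatorname{fr}(F)\le\rho(F)$. For dimension reasons, $\operatorname{Ann}(F)$ contains a non-zero form of degree $\lfloor d/2\rfloor+1\le D/2$. Hence $\rho(F)\le c(D/2)=D^2/8$.

Proposition 3.3, applied with $t=\min\{\rho(F),3D^2/32\}$, gives a flattening $M$ with $\operatorname{rk}M(F)\ge t\,k(M)$. If $\operatorname{fr}(F)<3D^2/32$, then $t=\rho(F)$ and this flattening attains the supremum. ∎

## 4. Applications to secant varieties

### 4.1. Proof of Theorem 1.2

Let $t=r+\frac12$ and $k=2D^3$.

(1) If $\rho(F)\le r$, then $[F]\in Y_r$ by Proposition 2.2. Otherwise $\rho(F)\ge t$, and Proposition 3.3 gives an admissible $\varphi\in\mathcal B_k$ with $\operatorname{rk}M_\varphi(F)>kr$. Therefore $Y_r=\{\rho\le r\}$, and this set is defined by the minors of size $kr+1$ of the matrices (9). Since $a_i=O(d^4)$, these matrices have size $O(d^6)$.

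(2) The first inclusion is clear. Let $[F]\in Y_r$, and choose an apolar pair with $c(m)+\deg W\le r$. Then $m<D/4$, so $r\ge c(m)\ge3Dm/8$. By Proposition 2.2,

$$\operatorname{br}(F)\le r+\frac{m^2}4\le r+\frac{16r^2}{9D^2}.$$

(3) Form the spaces $U$ and $U'$ from the proof of Proposition 3.3, with $k_0=2$. If $\rho(F)\ge t$, then they satisfy the hypotheses of (H). Conversely, if they satisfy these hypotheses, the same proof gives $\operatorname{fr}(F)\ge t$, and hence $\rho(F)\ge t$.

The hypotheses of (H) say that an explicit matrix space of polynomial size is square and has full non-commutative rank. Over $\mathbb Q$ this can be tested in deterministic polynomial time [GGOW20]. ∎

**Corollary 4.1.** *Every non-zero ternary form satisfies $\operatorname{fr}(F)\le\operatorname{br}(F)\le\frac{16}9\operatorname{fr}(F)$.*

*Proof.* If $\operatorname{fr}(F)<3D^2/32$, then $\operatorname{fr}(F)=\rho(F)$, and the estimate in (2) above gives $\operatorname{br}(F)\le\frac76\rho(F)$. Otherwise we use the fact that the generic rank is at most $D^2/6$ [AH95]. ∎

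### 4.2. Forms supported on a smooth curve

*Proof of Theorem 1.3.* Let $f$ be the equation of $C$. The assumption on $d$ implies that $m<D/4$, so both upper bounds follow from Proposition 2.2. By (2), it remains to rule out $\operatorname{br}(F)\le r$ for an integer $r$ with

$$2r<\dim\langle C\rangle=md-\frac{m(m-3)}2.$$

Put $i=\lfloor d/2\rfloor$ and $h=\dim(S/(f))_i=mi-m(m-3)/2$. A set of $h$ general points of $C$ imposes independent conditions in degrees $i$ and $d-i$. So the sum of their $d$-th powers has a catalecticant of rank $h$ in degree $i$. It follows that $\operatorname{Ann}(F)_i=(f)_i$ for general $F\in\langle C\rangle$.

Suppose that $\operatorname{br}(F)\le r$. We have $r<md/2\le\dim S_i$. Border apolarity [BB21] then gives a homogeneous ideal $I\subseteq\operatorname{Ann}(F)$ whose Hilbert function satisfies $H_{S/I}(a)=r$ for all $a\ge i$. Hence

$$r=H_{S/(I+(f))}(a)+H_{S/(I:f)}(a-m)\qquad\text{for }a\ge i. \tag{10}$$

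Since $I_i\subseteq(f)$, we get

$$H_{S/(I:f)}(i-m)=r-h<\frac{m(m-1)}4\le i-m .$$

By Macaulay's growth theorem, $H_{S/(I:f)}$ is non-increasing from degree $i-m$ on. By (10), $H_{S/(I+(f))}$ is non-decreasing from degree $i$ on, and it is bounded by $r$. So $I+(f)$ defines a divisor $B\subseteq C$ with

$$H_{S/(I+(f))}(d)\le\deg B\le r .$$

We have $md-\deg B>m(m-3)=2g-2$, where $g$ is the genus of $C$. Thus $B$ imposes independent conditions on $S_d$. Consequently $(I+(f))_d=(I_B)_d$, and $F\in\langle B\rangle$.

The union of the spans of all divisors of degree at most $r$ on $C$ has dimension at most $2r<\dim\langle C\rangle$. This contradicts the generality of $F$. ∎

The bound $3D^2/32$ is used in Step 2 of Proposition 3.1 to exclude destabilizing sheaves of higher rank. We have not determined what happens above it.

**Problem 1.** What is $\operatorname{fr}(F)$ when $3D^2/32<\rho(F)\le D^2/8$? Is the supremum always attained by a matrix of the form (9)?
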